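# Stratified Aggregation and the Expressive Power of Recursion through Aggregates

Claude

*Autonomous unpublished manuscript*

## Abstract

Many rule languages admit aggregates only in stratified form, that is, outside recursion. In this work, we prove that this restriction loses expressive power on unordered databases, whatever arithmetic and aggregate functions are available. In particular, none of Company Control, Party Invitations and Path Counting, the classic examples of recursive aggregation, can be expressed with stratified aggregation. This holds even if recursion may use arbitrary arithmetic, well-founded negation, minimum and maximum. Mumick and Shmueli had obtained a separation for Path Counting without arithmetic, and had shown that arithmetic removes it on ordered domains. We also prove that every additional aggregation stratum adds expressive power. Moreover, every program with loops that solves one of the three problems must aggregate $\Omega(\log n)$ times on some database with at most $n$ keys, although the computation between aggregation steps is not charged. For Path Counting this bound is optimal. Finally, we determine exactly which aggregate functions make the three problems expressible when admitted in recursion: those that are not ultimately periodic in the multiplicities of their input.

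## 1. Introduction

Aggregate functions entered deductive databases more than thirty years ago (Mumick, Pirahesh, & Ramakrishnan, 1990; Kemp & Stuckey, 1991), and some natural definitions turned out to be recursive through an aggregate. A company controls another if it holds a majority of the shares, directly or through companies that it controls. A person comes to a party if enough acquaintances come. The number of paths from a node of an acyclic graph to a target is the sum of the corresponding numbers for its successors, which is the core of the bill-of-materials problem. Considerable effort has gone into the semantics of such definitions (Ross & Sagiv, 1997; Pelov, Denecker, & Bruynooghe, 2007; Zaniolo et al., 2017). The simpler alternative is *stratified aggregation*, in which a relation must be completely computed before it is aggregated.

Whether stratification is a real restriction depends on the rest of the language. Mumick and Shmueli (1995) showed that Datalog with stratified aggregation cannot count the paths of an acyclic graph. They also showed that, once addition is available, it expresses all computable queries on ordered domains. This leaves the case of arithmetic without an order on the domain, a standard setting for studying the expressive power of SQL (Hella, Libkin, Nurmonen, & Wong, 2001; Libkin, 2003). To the best of our knowledge, it has remained open whether recursion through aggregates can be eliminated in this case.

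The usual tools do not answer this question. Recursion with arithmetic is Turing complete on numbers, so bounds on sizes and running times are of no help. Locality arguments fail in the presence of recursion. Structures that are equivalent in finite-variable logic with counting cannot be used either, because iterated counting solves all three problems.

In this paper we answer the question negatively. We construct pairs of trees in which each aggregation step reveals one more level, while recursion without counting reveals nothing, however long it runs. Our results are the following.

- We prove that Company Control, Party Invitations and Path Counting cannot be expressed with stratified aggregation. All numerical built-ins and all aggregate functions are admitted, including noncomputable ones.
- We show that $d$ aggregation strata are strictly more expressive than $d-1$, for every $d\ge1$.
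- We show that programs with loops need $\Omega(\log n)$ aggregation steps for each of the three problems. We give matching upper bounds for Path Counting and for Party Invitations on forests.
- We classify all aggregate functions. Each one is either periodic, in which case recursion through it does not suffice for any of the three problems, or able to define #count.

All results are unconditional. Section 2 introduces the language, and Section 3 constructs and analyzes the trees. Section 4 derives the limits of stratified aggregation, Section 5 bounds the number of aggregation steps, and Section 6 classifies aggregate functions. We discuss earlier work in Section 7 and conclude in Section 8.

## 2. The Language

In order not to depend on a particular semantics for rules, we prove our lower bounds for a general language of programs. In this section we define that language, relate it to Datalog, and state the three queries.

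### 2.1 Databases and Formulas

#### 2.1.1 Database

There are two sorts. *Keys* are uninterpreted and can only be compared for equality. *Values* are rational numbers. A *relation* over a finite nonempty set $D$ of keys is a subset of $D^p\times\mathbb Q^q$, and we write its atoms as $R(\bar x;\bar z)$. A *database* consists of $D$ and finitely many finite relations. Relations computed by a program may be infinite. A *built-in* is an arbitrary subset of $\mathbb Q^q$, so constants and arithmetic functions are available through their graphs. Programs mention no keys, and distinguished keys are given by unary relations.

#### 2.1.2 Aggregate Function

A *multiset* is a function $\mu:\mathbb Q\to\mathbb N\cup\{\infty\}$. It is *finite* if $\sum_v\mu(v)$ is finite. An *aggregate function* is an arbitrary partial function from finite multisets to $\mathbb Q$.

For $M\ge1$ and $m,m'\in\mathbb N\cup\{\infty\}$, we write $m\approx_M m'$ if $m=m'$, or if both are finite, at least $M$, and congruent modulo $M$.

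**Definition 1 (Periodic Aggregate)** An aggregate function $f$ is *$M$-periodic* if the following holds for all finite multisets $\mu,\mu'$: if $\mu(v)\approx_M\mu'(v)$ for every $v$, then $f$ is undefined on both or takes the same value on both. It is *periodic* if it is $M$-periodic for some $M$.

An $M$-periodic function is also $M'$-periodic for every positive multiple $M'$ of $M$.

**Example 1** The functions #min and #max are 1-periodic, as is every function that ignores duplicates. The parity of the cardinality is 2-periodic. The functions #count, #sum, #times and #avg are not periodic.

**Lemma 1** The relation $\approx_M$ is an equivalence relation, and $0$ is related only to itself. It is preserved by finite products of natural numbers and by arbitrary sums.

**Proof.** The first two claims are immediate. Suppose that $m\approx_M m'$ and $m\ne m'$. Adding a natural number to both, or multiplying both by a positive one, keeps them congruent and at least $M$. Multiplying by $0$ makes them equal. This proves the claim for finite sums and products of natural numbers. Two termwise related families have their zero terms and their infinite terms in the same places. Hence, either both sums are $\infty$, or the finite case applies. □

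#### 2.1.3 Aggregate Atom

A *set term* $\{\bar u,\bar y:\varphi\}$ consists of a formula $\varphi$, a nonempty list $\bar u=u_1,\dots,u_q$ of value variables, and a list $\bar y$ of key variables. It binds $\bar u$ and $\bar y$. It denotes the multiset in which the multiplicity of $v$ is the number of assignments to $\bar u,\bar y$ that satisfy $\varphi$ and $u_1=v$.

An *aggregate atom* has the form $f(S_1,\dots,S_j)=z$, where the $S_i$ are set terms. It is true if the sum of the denoted multisets is finite and $f$ maps it to $z$. Comparisons with an aggregate are expressed by quantifying $z$. In #count atoms we omit $\bar u$ when it is a single variable fixed to a constant.

#### 2.1.4 Light Formula

**Definition 2 (Light Formula)** *Light formulas* are built from relational atoms, equalities between keys, and built-in atoms. The constructors are Boolean connectives, quantifiers of both sorts, aggregate atoms with periodic functions, and inflationary fixpoints.

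An inflationary fixpoint is given by relation symbols $R_1,\dots,R_j$ and light formulas $\varphi_i(\bar x_i;\bar z_i)$, each with its free variables among those displayed. At stage $0$ every $R_i$ is empty. A successor stage adds to each $R_i$ the tuples that satisfy $\varphi_i$ at the previous stage, and limit stages take unions. The stages eventually become constant, and the final relations may be used as atoms. Fixpoints may be nested.

### 2.2 Programs and Stratification

**Definition 3 (Program)** A *program* is a finite sequence of statements of the following kinds:

1. a *light assignment* $R(\bar x;\bar z):=\varphi$, where $\varphi$ is a light formula;
2. a *round*, that is, finitely many simultaneous assignments whose right-hand sides are aggregate atoms, with arbitrary aggregate functions and light formulas in the set terms;
3. a *loop* **while** $\psi$ **do** $P$, where $\psi$ is a light sentence and $P$ is a program.

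In an assignment, $\bar x,\bar z$ are distinct variables that include the free variables of the right-hand side. Auxiliary relations are initially empty. The output is a designated relation without key arguments. A program is *stratified* if no round occurs inside a loop, and its *depth* is then its number of rounds.

We say that a program has *parameters* $(k,M)$, with $k,M\ge1$, if it uses at most $k$ key variables and all aggregate functions in its light formulas are $M$-periodic. Every program has parameters. The number of value variables plays no role.

Stratified programs include the usual rule languages with stratified aggregation.

**Proposition 2** Consider Datalog rules with arbitrary built-ins and aggregates, divided into strata $\Pi_0,\dots,\Pi_d$ that are evaluated in this order under set semantics. Assume that non-periodic aggregates do not occur in $\Pi_0$, and that in $\Pi_i$ they refer only to the input and to earlier strata. Let each stratum have the least-model semantics, stratified negation, the inflationary semantics, or the well-founded semantics. In the last case, assume that its recursive aggregates are monotone or antimonotone. Then the rules can be translated into a stratified program of depth $d$.

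**Proof.** Before $\Pi_i$ is evaluated, for $i\ge1$, one round stores each of its non-periodic aggregates as a relation between the global variables and the result. After this replacement, the rules for each predicate form a light formula, namely the disjunction of their existentially quantified bodies. The least model of monotone rules and the inflationary semantics are inflationary fixpoints of these formulas. Stratified negation is a sequence of such fixpoints.

The well-founded model is the limit of an increasing iteration on two sets, the true and the false atoms (Van Gelder, Ross, & Schlipf, 1991). Each step applies the rules once and declares the greatest unfounded set false. For monotone and antimonotone aggregates, Alviano, Calimeri, Faber, Leone, and Perri (2011, Lemma 18 and Theorem 20) show two facts. An aggregate can be evaluated in the two interpretations that make all undefined atoms false or all true, and the greatest unfounded set is the complement of an inner least fixpoint. On infinite groundings we continue these iterations transfinitely. The result is a nested inflationary fixpoint, which later strata read as two relations. □

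### 2.3 Three Recursive Queries

In each query, *source* and *target* are relations containing one key.

**Party Invitations.** The input contains $\mathit{knows}(x,y)$ and a natural number $\mathit{needs}(x;z)$ for each key. The *guests* form the least set that contains $x$ whenever $x$ knows at least as many members of the set as it needs. The question is whether the target is a guest.

**Company Control.** The input contains $\mathit{owns}(x,y;z)$, meaning that $x$ holds the positive fraction $z$ of $y$. The fractions of each $y$ add up to at most $1$. The *controlled* companies form the least set that contains $y$ whenever the source and the members of the set together hold more than half of $y$. The question is whether the target is controlled.

**Path Counting.** The input contains an acyclic relation $\mathit{edge}(x,y)$. The output is the number of paths from the source to the target.

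**Example 2** Party Invitations is defined by one rule with a monotone recursive aggregate:
$$\mathit{guest}(X)\ \text{:-}\ \mathit{needs}(X,N),\ \#\mathtt{count}\{Y:\mathit{knows}(X,Y),\mathit{guest}(Y)\}\ge N.$$
Iterating this rule gives a program with one round inside a loop. On $n$ keys it executes $O(n)$ rounds. Company Control is solved in the same way with #sum.

## 3. Indistinguishable Trees

In this section we construct two trees that no program with given parameters can tell apart in fewer than $H$ rounds. Fix $k,M,H\ge1$, and let
$$w=k+1,\qquad K=2kM.$$

### 3.1 Construction

For a word $\beta\in\{0,1\}^w$, let $\zeta(\beta)$ be its number of zeros. For a bit $b$, define
$$m_b(\beta)=\begin{cases}2K&\text{if }\zeta(\beta)+b\text{ is odd},\\ K&\text{otherwise.}\end{cases}$$
If $\beta$ and $\beta'$ differ in exactly one position, then
$$m_b(\beta)+m_b(\beta')=3K. \tag{1}$$
In particular, $N=\sum_\beta m_b(\beta)=3K2^{w-1}$ does not depend on $b$.

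**Definition 4 (Trees)** The tree $T_0^b$ is a single *sum node* of height $0$ with bit $b$. For $h\ge1$, the root of $T_h^b$ is a sum node of height $h$ with bit $b$. For each word $\beta$, it has $m_b(\beta)$ children, which are *product nodes* of height $h$ with word $\beta$. Each of them has $w$ children. The $i$-th child has *position* $i$ and is the root of a fresh copy of $T_{h-1}^{\beta_i}$.

The tree $T^b$ is obtained from $T_H^b$ by giving its root $\rho$ position $0$ and a new parent $o$, the *top node*.

**Example 3** Let $k=M=1$, so that $w=K=2$. A sum node of positive height with bit $1$ has four children for each of the words $11$ and $00$, and two for each of $01$ and $10$. With bit $0$ the numbers are exchanged. In both cases there are twelve children, six with first letter $1$ and six with second letter $1$. Thus, the bit shows only in exact counts that involve all positions of the word.

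We next describe what a program may know after $r$ rounds.

**Definition 5 (Color and Type)** The *$r$-color* of a node records its kind (top, sum or product), its height and its position, where these are defined. It also records the bit of a sum node of height at most $r$, and the word of a product node of height at most $r+1$.

The *span* of a tuple of nodes consists of $o$, the entries of the tuple, and their ancestors. Two tuples, each from $T^0$ or from $T^1$, have the same *$r$-type* if some bijection between their spans maps one tuple to the other and preserves parents and $r$-colors.

Such a bijection is unique if it exists. The $(r+1)$-type of a tuple determines its $r$-type. The $r$-type of a tuple determines that of any tuple obtained by deleting, repeating or permuting entries. The empty tuples of the two trees have the same $r$-type.

**Lemma 3** Let $r<H$, and let two nodes have the same $r$-color. Unless they are sum nodes of height $r+1$, their children have the same multiset of $r$-colors.

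**Proof.** The only child of a top node is $\rho$, whose bit is not recorded because $r<H$. For a sum node of height at most $r$, and for a product node of height at most $r+1$, the color determines the whole subtree. A sum node of height at least $r+2$ has $N$ children, whose words are not recorded. A product node of height at least $r+2$ has one child in each position, and the bits of these children are not recorded. □

### 3.2 Counting Extensions

An *$r$-pattern* is a finite rooted tree with at most $k$ leaves whose nodes are labeled by $r$-colors. An *embedding* of a pattern $Q$ at a node $g$ is an injective map that sends the root to $g$, children to children, and every node to a node of the prescribed $r$-color. For a set $Z$ of children of $g$, let $e(Q,g,Z)$ be the number of embeddings whose image avoids $Z$.

If $g$ does not have the color of the root of $Q$, this number is $0$. Otherwise, let $Q_1,\dots,Q_j$ be the subtrees at the children of the root. Then $j\le k$, and
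$$e(Q,g,Z)=\sum_{(c_1,\dots,c_j)}\ \prod_{i=1}^j e(Q_i,c_i,\emptyset), \tag{2}$$
where the sum ranges over tuples of distinct children of $g$ outside $Z$.

We call $(g,Z)$ and $(g',Z')$ *$s$-similar* if $g$ and $g'$ have the same $s$-color, $Z$ and $Z'$ have the same multiset of $s$-colors, and $|Z|\le k$. The first lemma shows that similar pairs have the same counts up to $\approx_M$.

**Lemma 4** Let $r<H$ and let $Q$ be an $r$-pattern. If $(g,Z)$ and $(g',Z')$ are $r$-similar, then $e(Q,g,Z)\approx_M e(Q,g',Z')$.

**Proof.** We use induction on the size of $Q$. We may assume that $g$ and $g'$ have the color of its root. Let $\gamma_i$ be the color of the root of $Q_i$. By the induction hypothesis, there is a number $e_i$ such that $e(Q_i,c,\emptyset)\approx_M e_i$ for all nodes $c$ of color $\gamma_i$ in both trees. For all other nodes $c$ this count is $0$.

For each color $\gamma$, let $j_\gamma$ be the number of indices $i$ with $\gamma_i=\gamma$. Let $n_\gamma$ be the number of children of $g$ outside $Z$ that have color $\gamma$. By (2) and Lemma 1,
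$$e(Q,g,Z)\ \approx_M\ \prod_\gamma n_\gamma(n_\gamma-1)\cdots(n_\gamma-j_\gamma+1)\ \cdot\ \prod_i e_i .$$
The same holds for $(g',Z')$, with corresponding numbers $n'_\gamma$. We distinguish two cases.

1. *The node $g$ is not a sum node of height $r+1$.* Then $n_\gamma=n'_\gamma$ for all $\gamma$ by Lemma 3, and the claim follows.

2. *The nodes $g,g'$ are sum nodes of height $r+1$, with bits $b,b'$.* The colors of their children correspond to the words $\beta$. For other colors, $n_\gamma=n'_\gamma=0$. The sets $Z$ and $Z'$ contain the same number of children with word $\beta$, and this number is at most $k$. Hence, corresponding factors of the two falling factorials are $m_b(\beta)-t$ and $m_{b'}(\beta)-t$, with $0\le t\le2k-1$. Both are congruent to $-t$ modulo $M$, and both are at least $2kM-(2k-1)\ge M$. The claim follows by Lemma 1. □

The second lemma shows that exact counts require only one more level of knowledge.

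**Lemma 5** Let $r+1<H$ and let $Q$ be an $r$-pattern. If $(g,Z)$ and $(g',Z')$ are $(r+1)$-similar, then $e(Q,g,Z)=e(Q,g',Z')$.

**Proof.** We again use induction on the size of $Q$, and assume that $g$ and $g'$ have the color of its root. By (2), it suffices to find a bijection from the children of $g$ outside $Z$ to the children of $g'$ outside $Z'$ that preserves all the numbers $e(Q_i,c,\emptyset)$.

1. *The node $g$ is not a sum node of height $r+2$.* By Lemma 3, applied to $r+1$, there is a bijection that preserves $(r+1)$-colors. It has the required property by the induction hypothesis.

2. *The nodes $g,g'$ are sum nodes of height $r+2$.* The root of $Q$ has at most $k$ grandchildren, because $Q$ has at most $k$ leaves. Since $w=k+1$, some position $p\in\{1,\dots,w\}$ occurs in none of their colors.

   Let $c$ be a child of $g$ or $g'$, with word $\beta$. Since $c$ has height $r+2$, its $r$-color does not record $\beta$. Moreover, no embedding of any $Q_i$ at $c$ uses the child of $c$ in position $p$. The subtree in each other position $l$ is a copy of $T_{r+1}^{\beta_l}$. Therefore, $e(Q_i,c,\emptyset)$ depends only on the *shortened word* of $c$, obtained by deleting position $p$ from $\beta$.

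   By (1), each shortened word belongs to exactly $3K$ children of $g$ and to exactly $3K$ children of $g'$. It also belongs to equally many members of $Z$ and $Z'$, because their $(r+1)$-colors record their words. Hence, there is a bijection that preserves shortened words. □

We now pass from patterns to tuples. Let $\bar a$ be a tuple of nodes, and let $\tau$ be an $r$-type of tuples of length $|\bar a|+\ell\le k$. We write $\mathit{ext}(\bar a,\tau)$ for the number of $\ell$-tuples $\bar c$, in the same tree, such that $\bar a\bar c$ has $r$-type $\tau$.

**Lemma 6** Let $\bar a,\bar a'$ be tuples and $\tau$ an $r$-type as above.

(a) If $r<H$ and $\bar a,\bar a'$ have the same $r$-type, then $\mathit{ext}(\bar a,\tau)\approx_M\mathit{ext}(\bar a',\tau)$.

(b) If $r+1<H$ and $\bar a,\bar a'$ have the same $(r+1)$-type, then $\mathit{ext}(\bar a,\tau)=\mathit{ext}(\bar a',\tau)$.

**Proof.** Let $Q$ be the span of a tuple of type $\tau$, labeled with $r$-colors. It is an $r$-pattern. Let $Q^0$ be the span of the first $|\bar a|$ entries of that tuple. If these entries do not have the $r$-type of $\bar a$, both numbers are $0$. Otherwise, let $\iota$ and $\iota'$ be the bijections of Definition 5 from $Q^0$ to the spans of $\bar a$ and $\bar a'$. The tuples $\bar c$ counted by $\mathit{ext}(\bar a,\tau)$ correspond one-to-one to the embeddings of $Q$ at $o$ that extend $\iota$.

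For $x\in Q^0$, let $Q_x$ consist of $x$ and the subtrees at those children of $x$ that lie outside $Q^0$. Let $Z_x$ be the image under $\iota$ of the children of $x$ that lie in $Q^0$, and define $Z'_x$ likewise with $\iota'$. These sets have at most $k$ elements.

To extend $\iota$ is to choose, for each $x$, an embedding of $Q_x$ at $\iota(x)$ that avoids $Z_x$. These choices are independent: the span of $\bar a$ is closed under ancestors, so the subtrees hanging off it are pairwise disjoint. Hence,
$$\mathit{ext}(\bar a,\tau)=\prod_{x\in Q^0}e(Q_x,\iota(x),Z_x),$$
and similarly for $\bar a'$.

The map $\iota'\iota^{-1}$ is the unique parent-preserving bijection between the spans that sends $\bar a$ to $\bar a'$. Thus, $(\iota(x),Z_x)$ and $(\iota'(x),Z'_x)$ are $r$-similar in case (a), and $(r+1)$-similar in case (b). Lemmas 1, 4 and 5 complete the proof. □

### 3.3 Invariance of Programs

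Let $\mathcal D^0$ and $\mathcal D^1$ interpret the same relation symbols, with the nodes of $T^0$ and of $T^1$ as keys, respectively.

**Definition 6 (Invariance)** A formula $\varphi(\bar x;\bar z)$ is *$r$-invariant* if
$$\mathcal D^b\models\varphi(\bar a;\bar v)\iff\mathcal D^{b'}\models\varphi(\bar a';\bar v)$$
for all bits $b,b'$, all values $\bar v$, and all tuples $\bar a$ in $T^b$ and $\bar a'$ in $T^{b'}$ of the same $r$-type. The pair $(\mathcal D^0,\mathcal D^1)$ is $r$-invariant if all relational atoms are.

Note that $r$-invariance implies $(r+1)$-invariance.

**Lemma 7** Let $\{\bar u,\bar y:\varphi\}$ be a set term with at most $k$ key variables, where $\varphi$ is $r$-invariant. Fix its free value variables. Let $\mu$ and $\mu'$ be the multisets that it denotes when its free key variables are assigned $\bar a$ and $\bar a'$.

(a) If $r<H$ and $\bar a,\bar a'$ have the same $r$-type, then $\mu(v)\approx_M\mu'(v)$ for all $v$.

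(b) If $r+1<H$ and $\bar a,\bar a'$ have the same $(r+1)$-type, then $\mu=\mu'$.

**Proof.** The truth of $\varphi$ depends only on the values assigned to $\bar u$ and on the $r$-type $\tau$ of the keys assigned to the free key variables and $\bar y$. Consider the combinations of such values, beginning with $v$, and such a type $\tau$ that make $\varphi$ true. Then $\mu(v)$ is the sum of $\mathit{ext}(\bar a,\tau)$ over these combinations, and $\mu'(v)$ is the sum of $\mathit{ext}(\bar a',\tau)$ over the same combinations. Apply Lemmas 6 and 1. □

**Lemma 8** Let $r<H$ and let $(\mathcal D^0,\mathcal D^1)$ be $r$-invariant. Every light formula with at most $k$ key variables and only $M$-periodic aggregates is $r$-invariant.

**Proof.** We use induction on the formula, for all $r$-invariant pairs at once.

- Relational atoms are invariant by assumption. Equalities between keys are determined by the type, and built-ins do not involve keys. Boolean connectives and quantifiers over values preserve invariance.
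- With the values fixed, $\exists y\,\varphi$ holds for $\bar a$ if and only if $\mathit{ext}(\bar a,\tau)>0$ for some type $\tau$ that satisfies $\varphi$. By Lemma 6(a), this depends only on the $r$-type of $\bar a$.
- Consider an aggregate atom and two tuples of the same $r$-type. By Lemmas 7(a) and 1, the two aggregated multisets are pointwise related by $\approx_M$. They are therefore both infinite or both finite. In the first case the atom is false for both tuples. In the second case $M$-periodicity applies.
- Consider a fixpoint. By transfinite induction, adding its stages with the same ordinal index to $\mathcal D^0$ and $\mathcal D^1$ gives an $r$-invariant pair. Successor steps use the induction hypothesis for the defining formulas, and unions preserve invariance. For a sufficiently large ordinal, both iterations have reached their limits. □

We can now state the main result of this section.

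**Theorem 9** Let $P$ be a program with parameters $(k,M)$, and let $(\mathcal D^0,\mathcal D^1)$ be a $0$-invariant pair of databases. If $P$ halts on one of them after fewer than $H$ rounds, then it halts on the other with the same output.

**Proof.** We follow the halting execution step by step. We show that the other execution performs the same steps, and that after $r<H$ rounds the current relations form an $r$-invariant pair.

This holds initially, since auxiliary relations are empty. By Lemma 8, a light assignment preserves $r$-invariance. By the same lemma a loop condition has the same truth value on both sides, since the empty tuples have the same type.

Consider round number $r+1$, where $r+1<H$. The formulas in its set terms are $r$-invariant by Lemma 8. By Lemma 7(b), the aggregated multisets depend only on the values and on the $(r+1)$-type of the keys assigned to the free variables. Hence, the assigned relations are $(r+1)$-invariant, whichever aggregate functions are used. So are all other relations.

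Finally, the output has no key arguments, so invariance makes it the same on both sides. □

## 4. The Limits of Stratified Aggregation

It remains to express the difference between $T^0$ and $T^1$ in the input format of each query.

**Lemma 10** For each of the three queries and all $k,M,H\ge1$, there is a $0$-invariant pair of legal inputs with different answers.

**Proof.** We treat the queries in turn, defining $\mathcal D^b$ on the nodes of $T^b$.

*Party Invitations.* Every node knows exactly its children. A sum node of height $0$ needs $0$ guests if its bit is $1$, and $1$ guest otherwise. A product node needs $w$, a sum node of positive height needs $2K$, and $o$ needs $1$. The target is $\rho$. These relations are determined by $0$-types.

We show by induction on the height that a sum node is a guest if and only if its bit is $1$. This is clear at height $0$. By the induction hypothesis, a product node is a guest if and only if its word is $1^w$. A sum node of positive height with bit $b$ therefore knows $m_b(1^w)=(1+b)K$ guests, which suffices exactly when $b=1$.

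*Company Control.* The source is $o$ and the target is $\rho$. The shares are as follows:

- $o$ holds all of every sum node of height $0$ with bit $1$;
- each child of a product node holds $1/(2w-1)$ of it;
- each child of a sum node holds $1/(3K2^w)$ of it;
- $o$ holds $1/2-2^{-w-1}$ of every sum node of positive height.

The children of a sum node together hold $1/2$ of it, so no total exceeds $1$. All relations are determined by $0$-types.

We show by induction that a sum node is controlled if and only if its bit is $1$. This is clear at height $0$. A product node is controlled exactly when all its children are, since $(w-1)/(2w-1)<1/2<w/(2w-1)$. For a sum node of positive height with bit $b$, the source and the controlled companies therefore hold
$$\frac12-\frac1{2^{w+1}}+\frac{(1+b)K}{3K2^w}=\frac12+\frac1{2^w}\left(\frac{1+b}3-\frac12\right).$$
This exceeds $1/2$ exactly when $b=1$.

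*Path Counting.* We first define the *successor* of a sum node $g$. The successor of $\rho$ is $o$. If $g$ has position $i$ with $1\le i<w$, its successor is its sibling in position $i+1$. If $g$ has position $w$, its successor is the successor of its grandparent. There are edges

- from each sum node to all its children,
- from each product node to its child in position $1$, and
- from each sum node of height $0$ with bit $1$ to its successor.

The source is $\rho$ and the target is $o$. Whether $y$ is the successor of $x$ can be read from the positions in the span of $(x,y)$, so the pair is $0$-invariant. The graph is acyclic: list the nodes in depth-first preorder, respecting positions, and move $o$ to the end. Then every edge goes forward.

By induction on the height, every edge leaving the subtree of a sum node $g$ ends in the successor of $g$. If $g$ has positive height, a path from $g$ to its successor thus chooses a child of $g$ and then traverses the $w$ subtrees below that child in order. For height $h$ and bit $b$, the number $\pi_h^b$ of such paths satisfies
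$$\pi_0^b=b,\qquad \pi_h^b=\sum_\beta m_b(\beta)\prod_{i=1}^w\pi_{h-1}^{\beta_i}.$$
Since $m_1(\beta)-m_0(\beta)=(-1)^{\zeta(\beta)}K$, we obtain
$$\pi_h^1-\pi_h^0=K\left(\pi_{h-1}^1-\pi_{h-1}^0\right)^w.$$
This difference is positive for every $h$, so the answers $\pi_H^0$ and $\pi_H^1$ differ. □

**Theorem 11** No stratified program computes Party Invitations, Company Control, or Path Counting.

**Proof.** Let a stratified program have parameters $(k,M)$ and depth $d$, and take the pair of Lemma 10 for $H=d+1$. If the program halts on one of the two databases, then by Theorem 9 it gives the same output on both. It is therefore wrong on one of them. □

Together with Proposition 2 and Example 2, this answers the question raised in the introduction.

**Property 1** On unordered databases, recursion through #count or #sum cannot be replaced by stratified aggregation. This remains true when recursion may use arbitrary arithmetic, well-founded negation, and periodic aggregates such as #min and #max.

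Theorem 9 is exact enough to separate consecutive depths as well.

**Theorem 12** For every $d\ge1$, there is a Boolean query computed by a program of depth $d$ without loops and fixpoints, whose only aggregate is #count, that no stratified program of depth less than $d$ computes.

**Proof.** The program starts with $X(x):=\mathit{needs}(x;0)$. It continues with $d$ copies of the following statements, the second of which is a round:
$$\begin{aligned}
Y(x)&:=\forall y\,(\mathit{knows}(x,y)\to X(y)),\\
C(x;z)&:=\big(\#\mathtt{count}\{y:\mathit{knows}(x,y)\wedge Y(y)\}=z\big),\\
X(x)&:=\exists z\,\exists z'\,(C(x;z)\wedge\mathit{needs}(x;z')\wedge z\ge z').
\end{aligned}$$
It accepts if the target is in $X$.

Consider the Party Invitations pair of Lemma 10 with $H=d$ and arbitrary $k,M$. By the induction in that proof, after $h$ copies a sum node of height $h$ is in $X$ if and only if its bit is $1$. Hence, the program distinguishes the pair for every choice of $k$ and $M$. By Theorem 9, no stratified program of smaller depth does so for its own parameters. □

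**Property 2** The hierarchy by number of aggregation strata is strict at every level. No amount of recursion without counting compensates for one missing stratum.

## 5. The Number of Aggregation Rounds

A program for one of the three queries must repeat rounds in a loop. In this section we ask how often it must do so. Light assignments are not charged, although they may contain fixpoints of arbitrary length.

**Theorem 13** Let a program with parameters $(k,M)$ compute one of the three queries, and let $B=18k(k+1)M2^k$. For every $n\ge2B$, it executes at least $\lfloor\log_B(n/2)\rfloor$ rounds on some database with at most $n$ keys.

**Proof.** The number $s_h$ of nodes of $T_h^b$ satisfies $s_0=1$ and
$$s_h=1+N+Nw\,s_{h-1}\le3Nw\,s_{h-1}=B\,s_{h-1}.$$
Hence, $T^b$ has at most $2B^H$ nodes. Take $H=\lfloor\log_B(n/2)\rfloor$. By Theorem 9, the program executes at least $H$ rounds on both databases of Lemma 10. □

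The next result shows that the order of growth is optimal for Path Counting. It is also optimal for Party Invitations on *forests*, where *knows* is acyclic and every key is known by at most one key. The instances of Lemma 10 are of this kind. The two algorithms are repeated squaring and a form of tree contraction (Miller & Reif, 1985).

**Proposition 14** On databases with $n$ keys:

(a) Path Counting can be computed with at most $\lceil\log_2n\rceil$ rounds;

(b) Party Invitations on forests can be computed with at most $\lfloor\log_2n\rfloor+1$ rounds.

**Proof.** (a) Let $A$ be the adjacency matrix with a loop added at the target, and let $W$ be the edge relation. While $W$ is nonempty, replace $A$ by $A^2$ in one #sum round, and replace $W$ by $W\circ W$ in a light assignment.

After $j$ iterations, the entry of $A$ for the source and the target counts the paths between them of length at most $2^j$. The relation $W$ is empty exactly when no path has length $2^j$. At that point all paths have been counted, and it is reached at the latest when $2^j\ge n$.

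(b) Call $y$ a child of $x$ if $x$ knows $y$. The program maintains the set $U$ of undecided keys, initially all keys. In each iteration, one round counts for every key its children already known to be guests.

A light fixpoint then treats each $x\in U$ that had at most one child in $U$ at the start of the iteration. It decides $x$ as soon as that child, if there is one, is decided. For this it compares the need of $x$ with the stored count, increased by one if the child is a guest.

A key is decided only after all its children, so $U$ remains closed under parents. A leaf of the new $U$ had at least two children in the old $U$, and hence at least two old leaves below it. Distinct leaves have disjoint sets of descendants. Thus, each iteration at least halves the number of leaves of $U$. □

## 6. A Classification of Aggregate Functions

Theorem 11 admits every periodic function in recursion. We now show that no other function can be admitted.

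**Theorem 15** For an aggregate function $f$, the following statements are equivalent:

1. $f$ is not periodic;
2. every #count round can be simulated by light assignments and one round that uses only $f$;
3. each of the three queries is computed by a program whose rounds use only $f$;
4. one of the three queries is computed by a program whose rounds inside loops use only $f$.

If $f$ is computable and has a decidable domain, the simulation in (2) needs only decidable built-ins.

**Proof.** (1 ⇒ 2) Extend $f$ to a total function $\hat f$ on finite multisets, with a special result where $f$ is undefined. Write $\nu+a\cdot v$ for $\nu$ with $a$ additional copies of $v$. We claim that for all distinct natural numbers $a,a'$ there are a value $v$ and a finite multiset $\nu$ such that
$$\hat f(\nu+a\cdot v)\ne\hat f(\nu+a'\cdot v). \tag{3}$$

Suppose that this fails for some $a<a'$. Then $\hat f$ is never changed by adding $a'-a$ copies of a value that already occurs at least $a$ times. Let $M\ge a$ be a positive multiple of $a'-a$. Two finite multisets that are pointwise related by $\approx_M$ both arise from their pointwise minimum by such additions. Hence, $f$ is $M$-periodic, a contradiction.

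Fix witnesses $v_{a,a'}$ and $\nu_{a,a'}$ for (3). If $f$ is computable with a decidable domain, they can be found by exhaustive search.

Now consider a #count atom whose set terms denote a multiset of finite cardinality $c$. Introduce value variables $a,a'$. Prefix the value list of each set term by a new variable, which a built-in fixes to $v_{a,a'}$. Add one more set term, without key variables, that lists the pairs $(v,i)$ with $i\in\mathbb N$ and $1\le i\le\nu_{a,a'}(v)$. Together, these set terms denote $\nu_{a,a'}+c\cdot v_{a,a'}$. One round evaluates $f$ on them for all $a,a'$.

By (3), a natural number $a$ equals $c$ if and only if
$$\hat f(\nu_{a,a'}+c\cdot v_{a,a'})=\hat f(\nu_{a,a'}+a\cdot v_{a,a'})\quad\text{for all natural }a'\ne a.$$
Indeed, this is trivial if $a=c$, and it fails for $a'=c$ otherwise. The left-hand side has been stored by the round, and the right-hand side is a built-in function of $a,a'$. The condition is therefore a light formula.

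We conjoin it with the condition that the original multiset is finite. Under a decidable injective coding of value tuples by natural numbers, this says that the codes of the contributing tuples are bounded, which is again a light formula.

(2 ⇒ 3) The programs of Example 2 and Proposition 14(a) use only #count and finite sums of non-negative rationals. Such a sum is obtained from a count. Choose a common denominator $q$, replace each summand $u$ by $qu$ tuples using an additional value variable, and divide the count by $q$.

(3 ⇒ 4) This is immediate.

(4 ⇒ 1) If $f$ is periodic, the rounds inside loops can be rewritten as light assignments, using temporary relations. The resulting program is stratified, which contradicts Theorem 11. □

## 7. Related Work

Kolaitis (1991) proved, using game trees, that stratified negation is weaker than fixpoint logic. Theorem 11 is a counterpart of that result for aggregation, and our trees share the idea of hiding a Boolean value behind many levels. Etessami and Immerman (2000) used trees to separate transitive-closure logic with counting from logarithmic space. Their logic has only transitive closure as its recursion mechanism, whereas we must defeat arbitrary fixpoints between counting steps.

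Two further ingredients come from earlier work. Words of even and odd parity agree in their projections to all proper subsets of positions, and this fact underlies the gadgets of Cai, Fürer, and Immerman (1992). Their structures are indistinguishable after any number of counting steps, so they cannot serve for queries that iterated counting solves. We use parity to control multiplicities instead, so that a round advances by one level and a fixpoint by none. The transfer of invariance through fixpoint stages in Lemma 8 follows Kolaitis and Vardi (1992).

Hella et al. (2001) and Libkin (2003) proved lower bounds with arbitrary arithmetic and aggregates on unordered keys. They rely on locality and concern languages without recursion. Grädel and Otto (1993) studied fixpoint logic and Datalog with counting inside the recursion.

Limit Datalog (Kaminski, Cuenca Grau, Kostylev, Motik, & Horrocks, 2017) combines recursion with arithmetic, minimum and maximum. Its authors express threshold diffusion and path counting by assuming a linear order on the objects. Theorem 11 shows that no stratified aggregation can take the place of that order.

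Grohe, Standke, Steegmans, and Van den Bussche (2026) evaluate feedforward neural networks of unbounded depth by recursion through summation. Our construction shows that such recursion is necessary. In the Path Counting instance, give every edge weight $1$, and join each sum node of height $0$ with bit $0$ to its successor with weight $0$. With zero biases this is a $0$-invariant pair of ReLU networks with input node $\rho$ and output node $o$. Their values on input $1$ are $\pi_H^0$ and $\pi_H^1$, so Theorems 11 and 13 also hold for network evaluation.

### 7.1 Comparison with the Work of Mumick and Shmueli (1995)

The closest earlier result is the separation for Path Counting by Mumick and Shmueli, which concerns Datalog with stratified aggregation and without arithmetic in recursion. In that language, the size of the answer is already an obstacle. A fixed number of #count and #sum strata produces only polynomially large numbers from a graph, while the number of paths can be exponential. Recursive addition removes this obstacle. Theorem 11 holds with all arithmetic, and two of its queries are Boolean.

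The completeness results of Mumick and Shmueli mark the boundary of our theorem. With addition and an ordered domain, or with function symbols applied to keys, stratified aggregation expresses all computable queries. Thus, neither feature can be added to our language. For an order this is easy to see directly, since a light fixpoint can count by walking along it. Our theorem also does not cover stable models, which can guess an order, or recursion under bag semantics, which sums multiplicities within the recursion.

## 8. Conclusion

In this paper we showed that recursion through aggregates cannot be reduced to stratified aggregation on unordered databases, regardless of the available arithmetic. The separation is witnessed by Company Control, Party Invitations and Path Counting. The same construction shows that every aggregation stratum adds expressive power and that programs with loops need logarithmically many rounds. We also showed that the functions whose use in recursion makes these queries expressible are exactly the non-periodic ones.

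The number of rounds is now determined up to a constant factor for Path Counting and for Party Invitations on forests. For Company Control and Party Invitations on arbitrary inputs, our bounds are $\Omega(\log n)$ and $O(n)$. We leave this gap open.
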